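# Wigner separability entropy and its classical limit on the Ehrenfest time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The separability entropies of the Wigner function and of the Liouville density were proposed to coincide up to the Ehrenfest time $t_E$. The evidence was numerical, and the two functions themselves stay close only up to $t_E/3$. We prove the correspondence up to $(1-\epsilon)t_E$, with an error that is a power of $\hbar$. The result covers pure and mixed wave packets on any uniformly hyperbolic orbit, in any dimension. It holds for every splitting of phase space into two halves transverse to the unstable directions, symplectic or not. Both entropies are computed explicitly. For the perturbed cat map the time $t_E$ is sharp, but on the covering plane the difference remains bounded for times polynomial in $1/\hbar$. Without transversality the correspondence is false: for a cubic Hamiltonian the quantum entropy is twice the classical one from $t_E/3$ on.

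## I. Introduction

A measure of complexity meant for both classical and quantum mechanics should take nearly the same value in the two theories when $\hbar$ is small. For chaotic motion this is a delicate requirement. A wave packet is stretched exponentially fast, and its Wigner function develops fringes that the Liouville density does not have.

The Schmidt decomposition of a classical density was considered by Lakshminarayan [2], and Prosen [3] introduced the resulting separability entropy as a complexity indicator. Benenti, Carlo and Prosen [1] carried the definition over to the Wigner function. For a splitting into subsystems they identified it with the operator space entanglement entropy [4], and for pure states with twice the entanglement entropy. They also proposed that the quantum and classical entropies agree up to the Ehrenfest time, and illustrated this with cat maps. Further simulations appeared in [5].

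The argument offered in [1] is that the Moyal and Liouville evolutions are close. In the $L^2$ norm, which controls Schmidt coefficients, this holds for a third of the Ehrenfest time [6] and in general no longer. Moreover, the identification with entanglement does not apply to the position–momentum splitting used in two of the three examples of [1]. Related work, going back to [7], concerns the growth rate of entanglement. That rate is known rigorously for quadratic Hamiltonians [8], and through semiclassical arguments and simulations for nonlinear ones [9]. We know of no proof of the correspondence proposed in [1] beyond $t_E/3$.

Here we prove it up to the Ehrenfest time, show that this time is optimal, and show that a transversality condition is needed. The quantum entropy turns out to be an average over chords of the unstable manifold, and the classical entropy is the same average over tangent vectors. The WKB description of a stretched packet is due to earlier work [10], and the role of chords in the Wigner function is due to Berry [11]. Our entropy estimate rests on the Berezin–Lieb inequalities [12]; related semiclassical formulas appear in [13].

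Section II states and proves the general results. Section III treats three models, and Sec. IV contains our conclusions.

## II. Separability entropies of a hyperbolic wave packet

Let $z=(q,p)\in\mathbb R^{2d}$. As in [3], we split phase space into two sets of $d$ coordinates. We write $z=L_1z_1+L_2z_2$ with $z_1,z_2\in\mathbb R^d$, where $L=(L_1,L_2)$ has $|\det L|=1$, and we call $\Omega_i$ the range of $L_i$. If $s_n$ are the singular values of $f/\|f\|$, seen as a kernel in $(z_1,z_2)$, the separability entropy of $f\in L^2(\mathbb R^{2d})$ is

$$h[f]=-\sum_n s_n^2\ln s_n^2 .$$

The real Hamiltonian $H(z,t)$ is piecewise continuous in $t$, and its $z$-derivatives of each order $\ge2$ are uniformly bounded. Kicked maps are included by letting the kick and the free motion act in turn. We use Weyl quantization, written $\mathrm{Op}$, and its standard calculus [14]. A *bounded symbol* is a function that is uniformly bounded together with each of its derivatives.

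The initial state $\hat\rho_0$, pure or mixed, has Wigner function $W_0(z)=\hbar^{-d}w((z-z_0)/\sqrt\hbar)$, with $w$ a fixed Schwartz function. We compare the Wigner function $W_t$ of the evolved state with $\rho_t=W_0\circ\Phi_t^{-1}$, where $\Phi_t$ is the classical flow. Constants never depend on $t$ or on $\hbar\le1/10$.

We assume that the orbit of $z_0$ is uniformly hyperbolic. That is, it carries invariant Lagrangian planes $E^u_t$ and $E^s_t$, at an angle bounded below, and $E^u_t$ is uniformly exponentially expanded. We set

$$\lambda=\inf_{T>0}\limsup_{n\to\infty}\frac1{nT}\sum_{j<n}\ln\big\|D\Phi_{(j+1)T,jT}|_{E^u}\big\|,\qquad t_E=\frac{\ln(1/\hbar)}{2\lambda}.$$

For a periodic orbit $\lambda$ is the largest Lyapunov exponent. The same holds for almost every orbit of an Anosov map, by the subadditive ergodic theorem.

We work in a moving symplectic frame in which the orbit is the origin, $E^u_t=\{p=0\}$ and $E^s_t=\{q=0\}$. To build it, take a parallel orthonormal basis of $E^u_t$ and the dual basis of $E^s_t$. Weyl quantization is covariant under this change, which only makes $L$ depend on time. Then

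$$H=H_2+O(|z|^3),\qquad H_2=p\cdot A_tq .$$

Two points $u_\pm=(q_\pm,p_\pm)$ have a midpoint $z$ and a rotated chord $\zeta=(p_+-p_-,\,q_--q_+)$. For $u_\pm=\Phi_t(y_\pm,0)$ we define

$$\mathcal D_t(y_+,y_-)=\left|\det\frac{\partial(z_1,L_1^T\zeta)}{\partial(y_+,y_-)}\right| . \tag{1}$$

Let $(y_+,y_-)$ be random, with density proportional to $|\langle y_+|\hat\rho_0|y_-\rangle|^2$, and let $\bar y=(y_++y_-)/2$. With $\mathcal H$ the differential entropy, the number $h_0=\mathcal H(y_+,y_-)-d\ln(2\pi\hbar)$ does not depend on $\hbar$.

**Theorem 1.** *Fix $\epsilon,\delta>0$. There are $c,C>0$ such that*

$$|h[W_t]-h[\rho_t]|\le C\hbar^{c}\qquad\text{for }0\le t\le(1-\epsilon)t_E, \tag{2}$$

*whenever $\|L\|\le1/\delta$ and both $\Omega_1$ and $\Omega_2$ make an angle at least $\delta$ with $E^u_t$ at the time considered. If also $t\ge\epsilon t_E$, both entropies equal $h_0+\ln\mathcal D_t(0,0)+O(\hbar^c)$. Without the angle condition, (2) holds for $t\le(1-\epsilon)t_E/3$.*

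Theorem 1 will follow from a formula that remains valid past $t_E$, under two global hypotheses.

**(G)** The manifold $\Lambda_t=\Phi_t\{p=0\}$ is a graph $p=\nabla S_t(q)$, and $S_t''$ is a bounded symbol. For some $0<\lambda_-\le\lambda_+$, the induced flow $K_{t,s}$ on $q$ satisfies $\|DK_{t,s}^{-1}\|\le Ce^{-\lambda_-(t-s)}$, and $K_t=K_{t,0}$ satisfies $\|DK_t\|\le Ce^{\lambda_+t}$.

Let $\Delta(\sigma_+,\sigma_-)$ denote the determinant (1) for the planes $u_\pm=(y_\pm,\sigma_\pm y_\pm)$, with $\sigma_\pm$ symmetric. With $J_t=\det DK_t$, the chain rule gives

$$\mathcal D_t(y_+,y_-)=J_t(y_+)J_t(y_-)\,\Delta\big(S_t''(K_ty_+),S_t''(K_ty_-)\big). \tag{3}$$

When $\sigma_+=\sigma_-=\sigma$, the determinant factors into a midpoint block and a chord block. These are invertible exactly when the plane $p=\sigma q$ is transverse to $\Omega_2$ and to $\Omega_1$, respectively.

**(T)** At the time considered, $\|L\|\le C$ and all the matrices $S_t''(q)$ lie in a bounded convex set on which $\Delta(\sigma_+,\sigma_-)\ge1/C$.

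We abbreviate

$$\ell_+=\sqrt\hbar\,e^{\lambda_+t},\quad \ell_-=\sqrt\hbar\,e^{-\lambda_-t},\quad \beta=\sqrt\hbar+\ell_+\ell_-^2/\hbar,\quad \Gamma=t+\ln(1/\hbar).$$

**Theorem 2.** *Under (G) and (T), for all $t\ge0$,*

$$h[W_t]=h_0+\mathbb E\ln\mathcal D_t(y_+,y_-)+O(\mathcal E),\qquad h[\rho_t]=h_0+\mathbb E\ln\mathcal D_t(\bar y,\bar y)+O(\mathcal E), \tag{4}$$

*where $\mathcal E=\Gamma\,(e^{-\lambda_-t/2}+\beta^{1/4}+t\beta)$.*

Note that $\beta\le2\sqrt\hbar$ at all times if $\lambda_+\le2\lambda_-$.

### Entropy of an oscillating state

We use Winter's continuity bound [15]. For finitely many oscillators, two states of energy at most $E$ and trace distance at most $\kappa\le1$ have entropies that differ by at most $2\kappa S_{\max}(E/\kappa)+h_2(\kappa)$. Here $S_{\max}$ is the thermal entropy and $h_2$ is the binary entropy. All our states have energy at most $e^{C\Gamma}$, by Gronwall's inequality. Therefore

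$$\text{distance}\le\kappa\ \Longrightarrow\ \text{entropy difference}\le C\Gamma\kappa\qquad(\kappa\ge e^{-C\Gamma}). \tag{5}$$

The same holds for the $L^1$ distance between probability densities whose suprema and second moments are at most $e^{C\Gamma}$. To see this, write them as $(1-\kappa)f_0+\kappa f_i$, $i=1,2$, with $\kappa$ their total variation distance. Their entropies then differ by at most $\kappa|\mathcal H(f_1)-\mathcal H(f_2)|+h_2(\kappa)$, and $|\mathcal H(f_i)|\le C\Gamma+C\ln(1/\kappa)$.

We regard a normalized $f(q,p)$ as a wave function with an auxiliary Planck constant $\nu$, and put

$$\Psi(X)=(2\pi\nu)^{-d/2}\int f(q,p)\,e^{ip\cdot x/\nu}\,dp,\qquad X=(q,x).$$

With $P=-i\nu\nabla_X$, the operators $z$ and $\zeta=-i\nu\nabla_z$ become $(q,P_x)$ and $(P_q,-x)$. The variables $a=(z_1,L_1^T\zeta)$ and $b=(z_2,L_2^T\zeta)$ describe two commuting subsystems. The number $h[f]$ is the von Neumann entropy $S(\tau)$ of the reduced state $\tau$ of the first.

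Given a real phase $\phi(X)$, let $\gamma(X)$ be the value of $a$ at $P=\nabla\phi(X)$.

**Lemma 1.** *Let $\Psi=\alpha e^{i\phi/\nu}$ be a Schwartz function and let $\sqrt\nu\le\varepsilon\le1$. Suppose that $1/\nu$, $\sup|\alpha|$, $\|\gamma\alpha\|$ and the energy are at most $e^{C\Gamma}$, and that the following hold.*

*(a) The map $\gamma$ is a diffeomorphism of $\mathbb R^{2d}$, and $\ln|\det D\gamma|$ is bounded and Lipschitz. There is a weight $m\ge1$ with $\|m\alpha\|\le C$, $\|(D\gamma)^{-1}\|\le m$ and $|\nabla\phi(X)-\nabla\phi(X')|\le m(X)|X-X'|$.*

*(b) $\|\nabla\alpha\|\le C\varepsilon/\sqrt\nu$.*

*(c) For each component $\hat a_j$ there is a symmetric operator $F_j$, acting on the second subsystem only, with $\|(\hat a_j-F_j)\Psi\|\le C\varepsilon\sqrt\nu$.*

*Then*

$$h[f]=\mathcal H(|\alpha|^2)+\int|\alpha|^2\ln|\det D\gamma|\,dX-d\ln(2\pi\nu)+O(\Gamma\sqrt\varepsilon). \tag{6}$$

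*Proof.* We have $[\hat a_j,\tau]=\mathrm{Tr}_2[\hat a_j-F_j,|\Psi\rangle\langle\Psi|]$. By (c), a phase-space translation by $v$ therefore changes $\tau$ by at most $C\varepsilon|v|/\sqrt\nu$ in trace norm.

Let $Q$ be the Husimi probability density of $\tau$, and let $\tau'=\int Q(a)|a\rangle\langle a|\,da$ be the corresponding mixture of coherent states. The Berezin–Lieb inequalities [12] give

$$S(\tau)\le\mathcal H(Q)-d\ln(2\pi\nu)\le S(\tau').$$

The state $\tau'$ is the average of $\tau$ over Gaussian translations of size $\sqrt\nu$, so $\|\tau'-\tau\|_1\le C\varepsilon$. By (5),

$$h[f]=\mathcal H(Q)-d\ln(2\pi\nu)+O(\Gamma\varepsilon).$$

Let $Q_0$ be the density of $\gamma(X)$ when $X$ has density $|\alpha|^2$. Its entropy is the sum of the first two terms in (6). So it suffices to prove $\|Q-Q_0\|_1\le C\sqrt\varepsilon$.

Let $(X',P')$ be distributed by the Husimi density of $\Psi$, formed with the product $g$ of the ground states of the two subsystems. Then $a(X',P')$ has density $Q$. By Plancherel's theorem, (a) and (b),

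$$\begin{aligned}\mathbb E|P'-\nabla\phi(X')|^2&=\int\big\|(P-\nabla\phi(X'))\,\bar g(\cdot-X')\Psi\big\|^2dX'\\&\le3\nu^2\|\nabla\alpha\|^2+3\nu^2\|\nabla g\|^2+3\|m\alpha\|^2\|Xg\|^2\le C\nu .\end{aligned}$$

The variable $X'$ has the law of $X$ plus an independent Gaussian of size $\sqrt\nu$. In this coupling, (a) gives $\mathbb E|a(X',P')-\gamma(X)|\le C\sqrt\nu$. Hence, after convolution with a Gaussian of width $r$, the densities $Q$ and $Q_0$ differ by at most $C\sqrt\nu/r$ in $L^1$.

The convolution changes $Q$ by at most $C\varepsilon r/\sqrt\nu$, by the translation bound for $\tau$. It changes $Q_0$ by at most the same amount, since

$$\|\nabla Q_0\|_1\le\int m\,\big(2|\alpha||\nabla\alpha|+C|\alpha|^2\big)\,dX\le C\varepsilon/\sqrt\nu .$$

The choice $r=\sqrt{\nu/\varepsilon}$ finishes the proof. ∎

### Transport along the unstable manifold

Assume (G), and normalize $S_t(0)=0$, so that $S_t$ solves the Hamilton–Jacobi equation. In the coordinates $q$ and $\eta=p-\nabla S_t(q)$ the Hamiltonian becomes

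$$H(q,\nabla S_t+\eta)-H(q,\nabla S_t)=v_t(q)\cdot\eta+R. \tag{7}$$

Here $v_t$ generates $K_t$. The remainder $R$ has the form $\eta\cdot r_t(q,\eta)\,\eta$, where $r_t$ is a bounded symbol and $r_t(0,0)=0$.

Put $G=K_t^{-1}$. We differentiate the equation for the backward flow and use the contraction in (G). By induction on the order, all derivatives of $G$ are $O(e^{-\lambda_-t})$. Since $\ln\det DG(q)=-\int_0^t\mathrm{div}\,v_s(K_{t,s}^{-1}q)\,ds$, all derivatives of this function are $O(1)$.

Dropping $R$ gives two model evolutions. The quantum one is $V_t=e^{iS_t/\hbar}T_t$, with $T_t\psi=(\det DG)^{1/2}\,\psi\circ G$. We call $W^*_t$ the Wigner function of $V_t\hat\rho_0V_t^\dagger$. The classical one is

$$\rho^*_t(q,\eta)=W_0\big(G(q),\,DG(q)^{-T}\eta\big).$$

**Lemma 2.** $\|W_t-W_t^*\|+\|\rho_t-\rho_t^*\|\le Ct\beta\,\|W_0\|$.

*Proof.* For a bounded symbol $B$ and multi-indices $j,k$, we have in Hilbert–Schmidt norm

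$$\|\mathrm{Op}(B\,q^j\eta^k)\,T_t\hat\rho_0\|\le C\,\ell_+^{|j|}(\hbar+\ell_-)^{|k|}\,\|\hat\rho_0\|. \tag{8}$$

For the ordered product $q^j(-i\hbar\nabla)^k$ this follows from the bounds on $G$ and $K_t$. Moving the monomial out of $\mathrm{Op}$ produces further terms in which a factor $q$, $\eta$ or $q\eta$ is replaced by $\hbar$. These obey the same bound, because $\hbar\le\ell_+$ and $\hbar\le\ell_+\ell_-$. The remaining bounded symbols are handled by the Calderón–Vaillancourt theorem.

Next,

$$e^{-iS_t/\hbar}\,\mathrm{Op}(H)\,e^{iS_t/\hbar}=\mathrm{Op}\big(H(q,\nabla S_t+\eta)\big)+\hbar^2\mathrm{Op}(B),$$

with $B$ a bounded symbol. Indeed, in the Weyl kernel the conjugation shifts the momentum by the mean of $\nabla S_t$ over the segment $[q,q']$. This mean differs from the midpoint value by a term quadratic in $q-q'$. Two integrations by parts turn that term into $\hbar^2$ times an amplitude containing only $S_t'''$ and $\partial_p^3H$.

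The first term of (7) generates $T_t$ exactly. We apply (8) to $R$, both as a combination of the $\eta_i\eta_j$ and as a combination of cubic monomials. In Duhamel's formula, the quantum error then accumulates at a rate of at most

$$C\hbar+C\hbar^{-1}\min(1,\ell_+)(\hbar+\ell_-)^2\le C\beta .$$

For the classical model, let $Z$ be the argument of $w$ in $\rho_t^*$. Then $|q|\le C\ell_+|Z|$ and $|\eta|\le C\ell_-|Z|$. Up to fixed Schwartz factors in $Z$, the derivatives cost

$$\nabla_\eta:\ \ell_+/\hbar,\qquad \nabla_q\ \text{(at fixed }\eta):\ N=\ell_-(1+\ell_+)/\hbar . \tag{9}$$

Also $|\partial_qR|\le C|\eta|^2$ and $|\partial_\eta R|\le C|\eta|\min(1,|q|+|\eta|)$. Thus $\|\{R,\rho^*_t\}\|\le C\beta\|W_0\|$. Integrating both rates in time proves the lemma. ∎

### Proofs of the theorems

*Proof of Theorem 2.* All terms in (4) are $O(\Gamma)$, so we may assume $\mathcal E\le\Gamma$. By Lemma 2 and (5), it suffices to treat $W_t^*$ and $\rho_t^*$. We apply Lemma 1 to each, with $\varepsilon=e^{-\lambda_-t}+\beta^{1/2}$. Its size conditions are immediate from the explicit formulas.

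*Quantum model.* Take $\nu=\hbar$. Then $\Psi$ is the normalized kernel of $V_t\hat\rho_0V_t^\dagger$ at $q_\pm=q\pm x/2$, and

$$\phi=S_t(q_+)-S_t(q_-).$$

The density $|\alpha|^2$ is that of $q_\pm=K_ty_\pm$. We have $\|\nabla\alpha\|\le C(1+\ell_-/\hbar)$, which gives (b).

The map $\gamma$ is the map in (1), written in the variables $q_\pm$. Its Jacobian matrix is affine in the two slopes $S_t''(q_\pm)$. We average this matrix along a segment and use the convexity in (T). This shows that $\gamma$ is a bi-Lipschitz diffeomorphism, and gives (a) with $m$ constant.

Let $\gamma_2$ be the corresponding map for the second subsystem. The symplectic forms of the two subsystems sum to zero on any Lagrangian plane, so their Jacobians have equal absolute determinants. Hence $\gamma_2$ is also a bi-Lipschitz diffeomorphism, and $\gamma\circ\gamma_2^{-1}$ has bounded derivatives.

Take for $F_j$ the Weyl quantization of $(\gamma\circ\gamma_2^{-1})_j(b)$. The symbol of $\hat a_j-F_j$ vanishes on $P=\nabla\phi$. By Taylor's formula it equals $\sum_kB_k\,(P_k-\partial_k\phi)$ with bounded symbols $B_k$. The composition rule gives

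$$\|(\hat a_j-F_j)\Psi\|\le C\hbar\,(1+\|\nabla\alpha\|),$$

which is (c). Finally,

$$\mathcal H(|\alpha|^2)=\mathcal H(y_+,y_-)+\mathbb E\ln[J_t(y_+)J_t(y_-)].$$

Equations (6) and (3) now give the first formula in (4).

*Classical model.* Here we choose a different constant, $\nu=\hbar/(1+\ell_+)$. The phase is

$$\phi=x\cdot\nabla S_t(q),$$

and $\alpha$ is the Fourier transform of $\rho^*_t/\|\rho_t^*\|$ in $\eta$. The density $|\alpha|^2$ is that of

$$q=K_t\bar y,\qquad x=(\nu/\hbar)\,DK_t(\bar y)(y_+-y_-).$$

It follows that

$$\mathcal H(|\alpha|^2)-d\ln(2\pi\nu)=h_0+2\,\mathbb E\ln J_t(\bar y).$$

We have $\ell_-=\nu N$, so (9) gives $\|x\alpha\|\le C$ and $\|\nabla\alpha\|\le CN$. Since $\sqrt\nu\,(1+N)\le C\varepsilon$, condition (b) holds.

The map $\gamma$ sends $(q,x)$ to the $z_1$-coordinate of $(q,\nabla S_t(q))$ and to $L_1^T(S_t''(q)x,-x)$. It is triangular, and its absolute determinant is $\Delta(S_t'',S_t'')$. By (T), the projections of $\Lambda_t$ to $z_1$ and to $z_2$ are bi-Lipschitz diffeomorphisms. Hence (a) holds with $m=C(1+|x|)$.

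To check (c), write $\Lambda_t$ as $z_1=F(z_2)$. Then $|z_1-F(z_2)|\le C|\eta|$, so this multiplication operator costs $C\ell_-=C\nu N$.

For the momenta, consider the vector fields $\partial_{z_1}+DF(z_2)^{-T}\partial_{z_2}$. They are bounded, Lipschitz and tangent to $\Lambda_t$. In the coordinates $(q,\eta)$ they therefore have the form $O(1)\partial_q+O(|\eta|)\partial_\eta$. By (9), after symmetrization and multiplication by $-i\nu$, they cost $C\nu(1+N)$. Both costs are at most $C\varepsilon\sqrt\nu$, which is (c). Equations (6) and (3) give the second formula in (4). ∎

*Proof of Theorem 1.* Choose $\lambda_+>\lambda$ so close to $\lambda$ that $\ell_+\le\hbar^{\epsilon/4}$ for $t\le(1-\epsilon)t_E$.

For short times we use the familiar comparison with the linearized evolution [6], which is the same for $W_t$ and $\rho_t$. The difference $H-H_2$ is a sum of cubic monomials times bounded symbols. Estimates (8) and (9), applied to the linear flow, bound both error rates by $C\ell_+^3/\hbar$. For $t\le(1-\epsilon)t_E/3$ this is a positive power of $\hbar$. By (5), this proves the last assertion, and also (2) for short times.

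For later times, put $H^r=H_2+\chi(z/r)(H-H_2)$, where $\chi$ is a smooth cutoff equal to 1 near the origin. We claim that $H^r$ satisfies (G) for small fixed $r$, with $\|S_t''\|\le Cr$. This is the usual graph transform argument [16], as follows.

Choose $T$ so that the linear time-$T$ maps expand $E^u$ by at least 4 and the limit superior defining $\lambda$ is below $\lambda_+$. Over times up to $T$, the Jacobians of the flow of $H^r$ are within $O(r)$ of the linear ones. Graphs of slope $O(r)$ are therefore mapped to such graphs, and the expansion in each step changes by a factor $1+O(r)$. Differentiating the relation between a graph and its image gives $M_k'\le M_k/2+C(M_2,\dots,M_{k-1})$ for the suprema $M_k$ of the $k$th derivatives of $S_t$, $k\ge3$. Induction on $k$ proves the claim.

The angle condition bounds $\Delta(0,0)$ from below, so (T) also holds for small $r$.

The difference $H-H^r$ vanishes near the origin. For every $k\ge2$ it is thus a sum of monomials of degree $k$ times bounded symbols. By (8), (9) and $|\nabla S_t(q)|\le C|q|$, it adds only $O(\ell_+^k/\hbar)$ to the error rates in Lemma 2. So the model states of $H^r$ approximate the true states of $H$ with a relative error that is a power of $\hbar$.

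For $\epsilon t_E\le t\le(1-\epsilon)t_E$, the error $\mathcal E$ is also a power of $\hbar$. By (3), $\ln\mathcal D_t$ is a uniformly Lipschitz function of the points $K_ty_\pm$. Both averages in (4) therefore equal $\ln\mathcal D_t(0,0)+O(\ell_+)$, and this value does not depend on the cutoff. ∎

The agreement of the entropies is not caused by closeness of the functions. Take $d=1$ and a fixed point whose unstable manifold has nonzero curvature, and let $(1+\epsilon)t_E/3\le t\le(1-\epsilon)t_E$. Use $\nu=\hbar$ for both models and rescale $X$ by $\ell=\sqrt\hbar e^{\lambda t}$. The two amplitudes tend to the same function in $L^2$, while the phases differ by

$$(\ell^3/\hbar)\,\big[S_t'''(0)x^3/24+O(\ell)\big].$$

Since $\ell^3/\hbar\to\infty$, an integration by parts away from $x=0$ shows that $W_t$ and $\rho_t$ become orthogonal. They are thus orthogonal for about two thirds of the interval in which (2) holds.

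For a pure state and a splitting into subsystems, [1] gives $h[W]=2E$, with $E$ the entanglement entropy. Theorem 1 then shows that $E$ is half the separability entropy of the Liouville density, up to $O(\hbar^c)$. For the position–momentum splitting, the kernel $\psi(q+x/2)\bar\psi(q-x/2)$ shows instead that $h[W]$ is the entanglement created from $\psi\otimes\bar\psi$ by a balanced beam splitter.

## III. Separability entropies for chaotic maps

We consider three models, each started in a coherent state: (i) a cubic Hamiltonian, for which the correspondence fails; (ii) the perturbed cat map of [1], which shows that $t_E$ is sharp; and (iii) the coupled cat maps of [1].

### (i) Failure without transversality

Let $d=2$ and take

$$H=\lambda\,(q_1p_1+q_2p_2)+q_1^2q_2,\qquad z_1=(q_1,p_2),\quad z_2=(q_2,p_1),$$

with the vacuum as initial state. After a quarter turn of the second oscillator, this is the position–momentum splitting. It is not transverse to $E^u$.

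**Theorem 3.** *Put $c_t=\sqrt\hbar\,(e^{3\lambda t}-1)/(3\lambda)$. Uniformly in $t\ge0$ and $\hbar$,*

$$h[W_t]=2\ln(1+c_t)+O(1),\qquad h[\rho_t]=\ln(1+c_t)+O(1).$$

*Proof.* Here $R=0$ and both models are exact, with $K_t=e^{\lambda t}$ and $S_t=-(1-e^{-3\lambda t})\,q_1^2q_2/(3\lambda)$. Take $\nu=\hbar$ and rescale $(q,x)$ by $\sqrt\hbar e^{\lambda t}$. Both functions become a fixed product Gaussian times

$$\exp\big[-ic_t\,(q_1^2x_2+2q_1q_2x_1+\vartheta\,x_2x_1^2/4)\big],$$

with $\vartheta=1$ for $W_t$ and $\vartheta=0$ for $\rho_t$.

The first subsystem has the variables $(q_1,x_2)$, so the first term of the phase is local and can be dropped. The reduced state is then a mixture of copies of one Gaussian, boosted in momentum by $-c_tV$. The random vector is $V=(2q_2x_1,\vartheta x_1^2/4)$, where $q_2$ and $x_1$ are independent Gaussians.

The vector $V$ has $k=1+\vartheta$ nonzero components. They have finite variances, and finite joint differential entropy, as one sees by conditioning on $x_1$. The entropy of the Gaussian state with the same covariance gives the upper bound $k\ln(1+c_t)+C$.

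A momentum measurement returns $-c_tV$ plus fixed Gaussian noise. Its mutual information with $V$ is at least $k\ln c_t-C$. By Holevo's bound [17], this is a lower bound for the entropy. ∎

The two entropies thus grow at rates $6\lambda$ and $3\lambda$ from $t_E/3$ on. Cutting off the cubic term far from the origin puts $H$ in the class of Sec. II. By the cutoff estimate used for Theorem 1, this does not affect the result before $(1-\epsilon)t_E$. So the time $t_E/3$ in the last assertion of Theorem 1 is optimal.

### (ii) The perturbed cat map

The map is

$$\begin{pmatrix}q'\\p'\end{pmatrix}=\begin{pmatrix}2&1\\3&2\end{pmatrix}\begin{pmatrix}q\\p+\mathsf e(q)\end{pmatrix},\qquad \mathsf e(q)=-\frac{\sin2\pi q}{4\pi},$$

and the splitting is $z_1=q$, $z_2=p$. We take the map on the covering plane, where the Wigner function has no ghost images. Time is now an integer. The point $(\frac12,\frac12)$ used in [1] is fixed modulo the lattice. Its multiplier $\mu$ satisfies $\mu+\mu^{-1}=9/2$.

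**Theorem 4.** *(a) For every initial point, $|h[W_t]-h[\rho_t]|\le C$ for all $t\le\hbar^{-1/9}$.*

*(b) For the initial point $(\frac12,\frac12)$, put $\ell=\sqrt\hbar\,\mu^t$. There is $b_0>0$ such that, for $t_E/2\le t\le t_E$ and $\hbar\to0$,*

$$h[W_t]-h[\rho_t]=-b_0\ell^2+O(\ell^3)+o(1).$$

Taking $\ell$ small and fixed in (b) shows that (2) fails for $\epsilon=0$.

*Proof.* A tangent vector of slope $\sigma$ has its $q$-component stretched by $2+\sigma+\mathsf e'$, and its new slope is $2-1/(2+\sigma+\mathsf e')$. The interval $[1.6,\,2-1/\mu]$ of slopes is therefore invariant, with stretching factors in $[3.1,\mu]$. Between integer times these slopes stay in $[1.1,2.3]$. The same computation backward in time keeps the stable slopes in $[-2.3,-1.1]$.

The graph transform argument then gives (G), with $\lambda_-=\ln3.1$ and $\lambda_+=\ln\mu<2\lambda_-$. Parametrize $\Lambda_t$ as $(Q_t(y),P_t(y))$, in the original coordinates measured from the orbit, with $Q_0(y)=y$. Then

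$$\mathcal D_t(y_+,y_-)=\tfrac12\big[Q_t'(y_+)P_t'(y_-)+Q_t'(y_-)P_t'(y_+)\big], \tag{10}$$

and the positivity of the slopes gives (T). Theorem 2 applies with $\mathcal E=o(1)$ for $t_E/2\le t\le\hbar^{-1/9}$. Theorem 1 covers earlier times.

*Part (b).* The map is odd about the fixed point. With $s=\mu^ty$ we may therefore write

$$Q_t=s+a_ts^3+\cdots,\qquad P_t=(2-\mu^{-1})(s+a_t's^3+\cdots).$$

The map gives $Q_{t+1}+Q_{t-1}=\frac92Q_t-\frac{\pi^2}3Q_t^3+\cdots$ and $P_t=2Q_t-Q_{t-1}$. Hence

$$\mu^3a_{t+1}+\mu^{-3}a_{t-1}=\tfrac92a_t-\tfrac{\pi^2}3,\qquad a_t'=\frac{2a_t-\mu^{-3}a_{t-1}}{2-\mu^{-1}} .$$

The homogeneous solutions $\mu^{-2t}$ and $\mu^{-4t}$ decay. So $a_t$ tends to $-\frac{\pi^2}{3}/(\mu^3+\mu^{-3}-\frac92)<0$, and $a_t'$ also has a negative limit.

Since $dQ_t/ds\le1$, and $\ln Q_t'$ and the slope have bounded derivatives as functions of $Q_t$, the third derivatives of $\ln\mathcal D_t$ in $s_\pm$ are uniformly bounded. Expanding (10),

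$$\ln\frac{\mathcal D_t(y_+,y_-)}{\mathcal D_t(\bar y,\bar y)}=\tfrac34(a_t+a_t')(s_+-s_-)^2+O(|s_+|^3+|s_-|^3).$$

The $s_\pm$ are independent Gaussians of width proportional to $\ell$. Averaging proves (b).

*Part (a).* Let $\varphi$ be the logarithm of the unstable stretching factor, a Hölder function on the torus. The slopes of $\Lambda_j$ converge exponentially to the unstable ones. By (10), it suffices to show that

$$\sum_{j<t}\mathbb E\,\varphi(\Phi_j(y,0))$$

changes by $O(1)$ when $y=y_\pm$ is replaced by $y=\bar y$. In both cases $y=\sqrt\hbar\,Y$ with $Y$ a centered Gaussian.

Let $n$ be the first time at which $\sqrt\hbar\,Q_n'(0)\ge1$. The ratio $Q_j'(y)/Q_j'(0)$ is bounded above and below while $|Q_j(y)|\le1$, and it changes by a bounded factor at each later step. There are at most $C\ln(2+|Y|)$ such later steps before time $n$. For $j\le n$ the ratio thus lies between $(2+|Y|)^{-C}$ and $(2+|Y|)^{C}$.

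This has two consequences. First, $|Q_j(y)|\le C\,3.1^{\,j-n}(2+|Y|)^C$, so the terms with $j\le n$ differ from their values at $y=0$ by $O(1)$ in total. Second, the density $f$ of $Q_n(y)$ satisfies $\|f'\|_1\le C$.

For $j>n$, convolve the law of the point at time $n$ with a smooth kernel of width $\kappa$. The stable holonomy and its Jacobian are Hölder [16], and $\|f'\|_1\le C$. So this changes all later averages of $\varphi$ by $O(\kappa^c)$. By exponential mixing [18], the smoothed averages equal $\int\varphi+O(\kappa^{-C}\theta^{\,j-n})$ for some $\theta<1$.

Optimizing $\kappa$ gives errors that decay exponentially in $j-n$. The limit $\int\varphi$ is the same for both Gaussians, which proves (a). ∎

### (iii) Coupled cat maps

Two copies of map (ii) each receive the extra kick $-\frac1{2\pi}\sin2\pi(q^1+q^2)$. The splitting separates the two copies, and the packet starts at $q^i=p^i=\frac12$.

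At this fixed point the antisymmetric and symmetric modes have traces $9/2$ and $5/2$. Their multipliers are $\mu$ and $2$, and their unstable slopes are $2-1/\mu$ and $3/2$. The slopes differ, so the slope matrix of $E^u$ has a nonzero off-diagonal entry. This is precisely the transversality condition. Theorem 1 gives (2), and for $\epsilon t_E\le t\le(1-\epsilon)t_E$ both entropies equal

$$2t\ln(2\mu)+\text{const}+O(\hbar^c).$$

The same conclusions hold on the torus, with $h[W]=2E$ and the undiscretized Liouville density. To see this, let $\Pi=\Pi_1\otimes\Pi_2$ be the periodization map onto torus states, which intertwines the two dynamics [19]. Up to phases, $\|\Pi\psi\|^2$ is the sum of $\langle\psi,\hat T_n\psi\rangle$ over the lattice translations $\hat T_n$. Between kicks the lattice is carried along by the linear flow. Commuting $\hat T_n$ five times with a component of $\hat z$ and summing over $n\ne0$ gives

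$$\big|\|\Pi\psi\|^2-\|\psi\|^2\big|\le C\sum_{i}\sum_{j=0}^5\|\hat z_i^{\,j}\psi\|\,\|\hat z_i^{\,5-j}\psi\|. \tag{11}$$

By (8), each power of $\hat z$ applied to a Duhamel error term multiplies its bound by $C\ell_+$. Hence the error estimates survive periodization.

Again by (8), the model state lies in $\mathcal V\otimes\mathcal V$ up to $O(\hbar^\infty)$, together with its moments. Here $\mathcal V$ is spanned by the one-mode oscillator states with $|\hat z|^2\le\ell_+$. By the one-mode version of (11), $\Pi_i$ is an isometry on $\mathcal V$ up to $O(\hbar^c)$. So periodization changes $E$ by a power of $\hbar$.

Classically, periodization has $L^2$ norm at most $C\|(1+|z|)^3f\|$, which controls the error terms in the same way. The model density lies in a single product cell up to $O(\hbar^\infty)$. The bound (5) holds on the torus with the Laplacian as energy, and this completes the argument.

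## IV. Conclusions

For a hyperbolic wave packet and a transverse splitting, the quantum and classical separability entropies agree up to the Ehrenfest time, with a vanishing error. This remains true after the Wigner function and the Liouville density have become orthogonal. Formula (4) gives the reason: the two entropies average the same Jacobian, over chords in one case and over tangent vectors in the other. The examples show that the time $t_E$ is optimal, and that without transversality the correspondence can fail by a factor of two from $t_E/3$ on.

Our results do not cover orbits with neutral directions or splittings into parts of unequal dimension. On the torus they do not cover times beyond $t_E$, or the discrete Wigner function in the position–momentum splitting. It also remains open whether, for splittings into subsystems, the leading-order correspondence holds without any transversality assumption.
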